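\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Supp}{Supp}

\title[The Isogeny Criterion for Twisted Derived Equivalence]{A Short Proof of the Isogeny Criterion for Twisted Derived Equivalence of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
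We give a short proof of Lane's criterion for two complex abelian varieties to be twisted derived equivalent. The proof does not use the twisted derived Torelli theorem, symplectic abelian varieties, or automorphism groups of gerbes. It also shows that only abelian varieties can be twisted derived equivalent to an abelian variety.
\end{abstract}
\maketitle

\section*{Introduction}
Two smooth projective varieties $X$ and $Y$ are \textit{twisted derived equivalent} if $\Db(X,\alpha)\simeq\Db(Y,\beta)$ for some Brauer classes $\alpha$ and $\beta$. Call a finite abelian group a \textit{square} if it has the form $\bigoplus_{i=1}^r(\Z/m_i\Z)^2$. The purpose of this note is to give a direct proof of the main theorem of \cite{Lan26}.

\begin{thmx}[Lane]\label{A}
Two complex abelian varieties $X$ and $Y$ are twisted derived equivalent if and only if there is an isogeny $\hat X\to Y$ whose kernel is a square.
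\end{thmx}

The argument never uses a group structure on $Y$, so what we prove is the following.

\begin{thmx}[Corollary \ref{c existence}, Theorem \ref{t converse}]\label{B}
For a complex abelian variety $X$ and a smooth projective variety $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are twisted derived equivalent;
\item $Y\simeq\hat X/H$ for a finite subgroup $H\subset\hat X$ which is a square;
\item some twisted derived equivalence between $X$ and $Y$ has a locally free kernel.
\end{enumerate}
\end{thmx}

Theorem \ref{A} follows, because a morphism between abelian varieties is a homomorphism up to translation.

The difficult implication is $(1)\Rightarrow(2)$. Our starting point is that the statement does not fix the Brauer classes, so we may change them. A short lattice computation gives, for every $\alpha$, an equivalence $\Db(X,\alpha')\to\Db(X,\alpha)$ that takes points to vector bundles (Proposition \ref{p self}). With Serre vanishing, this lets us replace any twisted equivalence between $Y$ and $X$ by one that takes a point of $Y$ to a complex $E$ supported on all of $X$. The objects $E\otimes L$, for $L\in\hat X$, are again images of points, and this identifies $Y$ with $\hat X/H$, where $H$ is the stabilizer of $E$. One adjunction then gives
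$$E^\vee\otimes E\simeq\bigoplus_{L\in H}L.$$
At the origin, this says that a twisted group algebra of $H$ is a matrix algebra, and so $H$ is a square.

\subsection*{Relationship with other work}
Lane \cite[Section 4]{Lan26} deduces the forward implication of Theorem \ref{A} from the twisted derived Torelli theorem of Li, Lu and Tang \cite[Theorem 1.1]{LLT25} and from Polishchuk's theory of symplectic abelian varieties \cite{Pol96,Pol12}. We know of no earlier proof that avoids the Torelli theorem. The remaining assertions of Theorem \ref{B} are also in \cite{Lan26}, where they rest on Olsson's theorem on automorphisms of gerbes \cite{Ols25}, a twisted form of the Popa--Schnell theorem, and Brion's classification of homogeneous projective bundles \cite{Bri13}. R.~Li \cite{Li25} shows that $Y$ is an abelian variety by classifying point objects. None of these results is used here. On the other hand, we do not recover the Torelli theorem, which keeps track of the Brauer classes.

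Several ideas below are borrowed. Theorem \ref{t construction} is an explicit version of the construction in \cite[Section 3]{Lan26}. The bundles in it go back to Elencwajg--Narasimhan \cite{EN83} and Brion \cite{Bri13}, and such equivalences also appear in \cite{Pol96,Or02,LLT25}. Lemma \ref{l orbit} is the easy part of Rouquier's argument \cite{Rou11}, which Olsson extended to the twisted case. For simple semi-homogeneous bundles the displayed formula is due to Mukai \cite{Mu78}, and its projective analogue is due to Brion. Finally, Proposition \ref{p support} takes the place of the step in which Lane, following \cite[Lemma 2.2.7]{Pol12}, moves one Lagrangian until it is transverse to another. Our contribution is to make this move directly on derived categories, using Proposition \ref{p self}, and then to obtain the formula by adjunction.

\subsection*{Notation and Conventions}
Varieties are connected, smooth and projective over $\C$, and points are closed. Functors are derived, and equivalences are exact and $\C$-linear. We write $\Br(X)$ for the torsion group $H^2_{\text{\'et}}(X,\mathbb{G}_m)$. A \textit{skyscraper} is a twisted sheaf $k(x)$ of length one, placed in degree zero. For a twisted complex $K$ on $T\times Y$ and $t\in T$, we write $K_t$ for its derived restriction to $\{t\}\times Y$. Thus the Fourier--Mukai functor with kernel $K$ sends $k(t)$ to $K_t$. Points of $\hat X$ are identified with line bundles on $X$. We use the standard formalism of twisted sheaves, including base change and duality (see \cite{C00}), and basic facts on abelian varieties (see \cite{Mum70}).

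\section{Preliminaries}
This section lists the three general theorems on Fourier--Mukai functors that we use, and proves two standard lemmas.

\begin{thm}\label{t cited}
Let $X$ be an abelian variety, let $Y$ be a variety, and let $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$.
\begin{enumerate}
\item \textup{\cite[Theorem 2.2]{Mu81}} The functor $S:\Db(\hat X)\to\Db(X)$ whose kernel is the Poincar\'e bundle $\mathscr P$ is an equivalence.
\item \textup{\cite[Theorem 1.1]{CS07}} Every equivalence between $\Db(Y,\beta)$ and $\Db(X,\alpha)$, in either direction, is a Fourier--Mukai functor.
\item \textup{\cite[Theorem 3.2.1]{C00}} Suppose that $\dim Y=\dim X$ and that $K\in\Db(Y\times X,\beta^{-1}\boxtimes\alpha)$. Assume that $\End(K_y)=\C$ for all $y$, and that $\Ext^i(K_y,K_{y'})$ vanishes whenever $y\neq y'$ or $i\notin[0,\dim Y]$. Then $K$ is the kernel of an equivalence $\Db(Y,\beta)\to\Db(X,\alpha)$.
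\end{enumerate}
\end{thm}

Let $\mu\subset\C^*$ be the group of all roots of unity.

\begin{lem}\label{l groups}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item $G$ is a square if and only if it carries a nondegenerate alternating pairing $e:G\times G\to\mu$.
\item Given such an $e$, there are a vector space $W$ and invertible operators $\rho(g)$, $g\in G$, which form a basis of $\End(W)$ and satisfy
$$\rho(g)\rho(h)=c(g,h)\rho(g+h)=e(g,h)\rho(h)\rho(g)$$
for a $2$-cocycle $c:G\times G\to\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $m$-th root of unity. The alternating pairing $((a,b),(a',b'))\mapsto\zeta^{ab'-a'b}$ on $(\Z/m\Z)^2$ is nondegenerate, so every square carries a pairing as in (1). Conversely, given $e$, choose $g\in G$ whose order $m$ is the exponent of $G$. The character $e(g,-)$ has order $m$, so $\zeta=e(g,h)$ is a primitive $m$-th root of unity for some $h$. Then $g$ and $h$ generate a copy of $(\Z/m\Z)^2$ with the pairing above. The group $G$ is the direct sum of this subgroup and its orthogonal complement, and (1) follows by induction.

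By taking tensor products, it suffices to prove (2) for one such summand. Let $W$ have basis $w_j$, $j\in\Z/m\Z$, and put $Aw_j=\zeta^jw_j$ and $Bw_j=w_{j+1}$. Since $AB=\zeta BA$, the $m^2$ operators $\rho(a,b)=A^aB^b$ satisfy the relations. They are linearly independent because $G$ acts on them, by conjugation, through distinct characters.
\end{proof}

The next lemma is the twisted form of a well-known fact (compare \cite[Corollary 5.23]{Huy06}).

\begin{lem}\label{l points}
Let $T$ and $Y$ be varieties, let $\gamma\in\Br(T\times Y)$, and let $K\in\Db(T\times Y,\gamma)$. The set of $t\in T$ for which $K_t$ is a skyscraper is open. If it is all of $T$, then $K$ is a twisted line bundle on the graph of a morphism $T\to Y$.
\end{lem}
\begin{proof}
Let $C$ be a complex with finitely generated cohomology over a noetherian local ring, and let $s$ lie in the maximal ideal. If the cone of $s:C\to C$ has cohomology only in degree zero, then $s$ is injective on $H^0(C)$, and $H^i(C)=0$ for $i\ne0$ by Nakayama's lemma.

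Now suppose that $K_t$ is a skyscraper. \'Etale locally, $K$ is an ordinary complex, and $K_t$ is obtained from it by taking successive cones of local parameters at $t$. Hence, at every point of $\{t\}\times Y$, the complex $K$ is a sheaf on which these parameters form a regular sequence. So at these points $K$ is a sheaf, flat over $T$, with fiber of dimension at most one. These conditions are open and $Y$ is proper, so they hold on $U\times Y$ for a neighborhood $U$ of $t$. There $K$ is locally cyclic, and is therefore a twisted line bundle on its scheme-theoretic support $Z$. The map $Z\to U$ is proper and flat, and its fiber over $t$ is one reduced point. After shrinking $U$ it is finite and flat of degree one, hence an isomorphism. Both assertions follow.
\end{proof}

\section{Equivalences from Alternating Pairings}
Throughout this section $X=V/\Lambda$ is an abelian variety. We attach an equivalence to each alternating pairing on $\Lambda$, and then make two choices of pairing. The first proves $(2)\Rightarrow(3)$ in Theorem \ref{B}, and the second prepares the proof of $(1)\Rightarrow(2)$.

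\subsection{Pairings and Brauer Classes}
Let $Z'\to Z$ be an \'etale Galois cover of varieties with group $G$. A $2$-cocycle $c:G\times G\to\C^*$ is a \v Cech cocycle for this cover, and so defines a class $[c]\in\Br(Z)$. Suppose that the elements of $G$ are lifted to a vector bundle on $Z'$ in such a way that the lifts compose up to the scalars $c(g,h)$. By the definition of twisted sheaves, these data form a $[c]$-twisted vector bundle on $Z$, and we say that the bundle \textit{descends}.

Let $\Alt(\Lambda)$ be the group of alternating pairings $\Lambda\times\Lambda\to\mu$. Sending a cocycle $c$ to its commutator $c(\lambda,\lambda')/c(\lambda',\lambda)$ identifies $H^2_{\text{\'et}}(X,\mu)=H^2(\Lambda,\mu)$ with $\Alt(\Lambda)$. The Kummer sequence therefore gives a surjective homomorphism
$$\Alt(\Lambda)\to\Br(X),\qquad e\mapsto\alpha_e,$$
which kills $\exp(2\pi i\theta/d)$ whenever $d\geq1$ and $\theta:\Lambda\times\Lambda\to\Z$ is the first Chern class of a line bundle (see also \cite{Ber72,EN83}). If $c$ is a $\mu$-valued cocycle on a finite quotient of $\Lambda$ with commutator $e$, then $[c]=\alpha_e$ by construction. The opposite sign convention would replace $\alpha_e$ by its inverse throughout, which affects nothing below.

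For $e\in\Alt(\Lambda)$, the radical $\Lambda_e=\{\lambda\in\Lambda:e(\lambda,\Lambda)=1\}$ has finite index in $\Lambda$. We put $X_e=V/\Lambda_e$.

\subsection{The Construction}

\begin{thm}\label{t construction}
For every $e\in\Alt(\Lambda)$ there are a class $\beta\in\Br(\widehat{X_e})$ and an equivalence $\Db(\widehat{X_e},\beta)\to\Db(X,\alpha_e)$ with locally free kernel.
\end{thm}
\begin{proof}
The isogeny $X_e\to X$ has Galois group $G=\Lambda/\Lambda_e$, on which $e$ is nondegenerate. Its dual identifies $\widehat{X_e}$ with $\hat X/H$, where $H\simeq\Hom(G,\C^*)$ consists of the line bundles obtained by descending $\cO_{X_e}$ along the characters of $G$.

Take $W$, $\rho$ and $c$ as in Lemma \ref{l groups}. Using $\rho$, the bundle $W\otimes\cO_{X_e}$ descends to an $\alpha_e$-twisted bundle $F$ on $X$. Each $\rho(g)$ is also an automorphism of $W\otimes\cO_{X_e}$, and it commutes with the lifts of $G$ up to the character $e(-,g)$. It therefore descends to an isomorphism $F\otimes L_g\to F$ with $L_g\in H$. Since $e$ is nondegenerate, $g\mapsto L_g$ is a bijection $G\to H$. Since the $\rho(g)$ form a basis of $\End(W)$, we conclude that
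\begin{equation}\label{e F}
F\otimes L\simeq F\quad\text{for all }L\in H,\qquad F^\vee\otimes F\simeq\bigoplus_{L\in H}L.
\end{equation}

Consider $\mathscr F=\mathscr P\otimes p_X^*F$ on $\hat X\times X$. We have $(t_L\times\mathrm{id})^*\mathscr P\simeq\mathscr P\otimes p_X^*L$, so by \eqref{e F} we may choose isomorphisms $(t_L\times\mathrm{id})^*\mathscr F\simeq\mathscr F$ for $L\in H$. As $\End(\mathscr F)=H^0(X,F^\vee\otimes F)=\C$, they compose up to a cocycle $c':H\times H\to\C^*$. On $\hat X\times X_e$ we now have a bundle with lifts of $H$ and of $G$, and the lifts of $H$ commute with those of $G$. It descends to a $([c']\boxtimes\alpha_e)$-twisted bundle $K$ on $\hat X/H\times X$. Put $\beta=[c']^{-1}$.

If $y,y'\in\hat X/H$ are the images of $P,P'\in\hat X$, then $K_y\simeq F\otimes P$ and $K_{y'}\simeq F\otimes P'$. By \eqref{e F},
$$\Ext^i(K_y,K_{y'})\simeq\bigoplus_{L\in H}H^i(X,L\otimes P^{-1}\otimes P').$$
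A nontrivial element of $\hat X$ has no cohomology, so this group is zero if $y\neq y'$ and is $H^i(X,\cO_X)$ if $y=y'$. Now apply Theorem \ref{t cited}(3).
\end{proof}

\subsection{Two Choices of Pairing}

\begin{cor}\label{c existence}
If a finite subgroup $H\subset\hat X$ is a square, then there is a twisted derived equivalence between $\hat X/H$ and $X$ with locally free kernel.
\end{cor}
\begin{proof}
The isogeny dual to $\hat X\to\hat X/H$ has the form $V/\Lambda'\to V/\Lambda$, where $\Lambda/\Lambda'\simeq\Hom(H,\C^*)$ is a square. By Lemma \ref{l groups}, $\Lambda'=\Lambda_e$ for some $e\in\Alt(\Lambda)$. Then $\widehat{X_e}\simeq\hat X/H$, and Theorem \ref{t construction} applies.
\end{proof}

\begin{prop}\label{p self}
For every $\alpha\in\Br(X)$ there are a class $\alpha'\in\Br(X)$ and an equivalence $\Theta:\Db(X,\alpha')\to\Db(X,\alpha)$ with locally free kernel.
\end{prop}
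\begin{proof}
By Theorem \ref{t construction}, it is enough to find $e$ with $\alpha_e=\alpha$ and $X_e\simeq\hat X$. Write $\alpha=\alpha_{e_0}$, and choose $n\geq1$ with $e_0^n=1$. Let $\theta$ be the first Chern class of an ample line bundle, extended $\mathbb R$-bilinearly to $V$, and let
$$\Lambda^\theta=\{v\in V:\theta(v,\Lambda)\subset\Z\}.$$
This lattice contains $\Lambda$ with finite index, and the polarization identifies $V/\Lambda^\theta$ with $\hat X$. Choose $d\geq1$ with $d\Lambda^\theta\subset n^2\Lambda$, and put
$$e=e_0\cdot\exp(2\pi i\theta/d).$$
Then $\alpha_e=\alpha$. Since $e_0$ is trivial on $n\Lambda\times\Lambda$, we have
$$\Lambda_e\cap n\Lambda=d\Lambda^\theta\cap n\Lambda=d\Lambda^\theta.$$
If $\lambda\in\Lambda_e$, then $n\lambda$ lies in this intersection, hence in $n^2\Lambda$, and so $\lambda\in n\Lambda$. Thus $\Lambda_e=d\Lambda^\theta$, and $X_e\simeq V/\Lambda^\theta\simeq\hat X$.
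\end{proof}

\section{Recovering the Isogeny}
The implication $(3)\Rightarrow(1)$ of Theorem \ref{B} is trivial, so it remains to prove the following.

\begin{thm}\label{t converse}
If a variety $Y$ is twisted derived equivalent to an abelian variety $X$, then $Y\simeq\hat X/H$ for a finite subgroup $H\subset\hat X$ which is a square.
\end{thm}

For the rest of the section we fix such $X$ and $Y$, and a point $y_0\in Y$.

\subsection{Reduction to Full Support}

\begin{prop}\label{p support}
There are Brauer classes $\alpha$, $\beta$ and an equivalence $\Phi:\Db(Y,\beta)\to\Db(X,\alpha)$ such that $\Supp\Phi(k(y_0))=X$.
\end{prop}
\begin{proof}
Start with any equivalence $\Psi:\Db(Y,\beta)\to\Db(X,\alpha_0)$. By Proposition \ref{p self} there is an equivalence $\Theta:\Db(X,\alpha)\to\Db(X,\alpha_0)$ such that every $F_x=\Theta(k(x))$ is a nonzero twisted vector bundle. Let $M$ be an ample line bundle on $X$, and for $m\geq0$ put
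$$\Phi_m=\Theta^{-1}\big(\Psi(-)\otimes M^m\big),\qquad E_m=\Phi_m(k(y_0)).$$
For $x\in X$, the untwisted complex $C_x=F_x^\vee\otimes\Psi(k(y_0))$ is nonzero, and
$$\Ext^i(k(x),E_m)\simeq H^i(X,C_x\otimes M^m).$$
By Serre's theorems, for $m\gg0$ the right side is $H^0(X,\mathcal H^i(C_x)\otimes M^m)$ and is nonzero for some $i$. So every $x\in X$ lies in $\Supp E_m$ for some $m$. A complex variety is not a countable union of proper closed subvarieties. Hence $\Supp E_m=X$ for some $m$, and we take $\Phi=\Phi_m$.
\end{proof}

\subsection{The Orbit Map}
From now on $\Phi$ is as in Proposition \ref{p support}, and $E=\Phi(k(y_0))$.

\begin{lem}\label{l orbit}
There are a morphism $f:\hat X\to Y$, an $f^*\beta$-twisted line bundle $N$ on $\hat X$, and isomorphisms
$$\Phi\big(f_*(N\otimes Q)\big)\simeq E\otimes S(Q),$$
natural in $Q\in\Db(\hat X)$. In particular, $\Phi(k(f(L)))\simeq E\otimes L$ for all $L\in\hat X$.
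\end{lem}
\begin{proof}
For $L\in\hat X$, let $T_L$ be the autoequivalence $\Phi^{-1}(\Phi(-)\otimes L)$ of $\Db(Y,\beta)$. Let $U\subset\hat X$ be the set of $L$ for which $T_L$ takes every skyscraper to a skyscraper. It contains $\cO_X$ and is closed under tensor product.

We claim that $U$ is open. By Theorem \ref{t cited}(2), $\Phi$ and $\Phi^{-1}$ have kernels $\mathscr E$ and $\mathscr E'$. Using the projections from $\hat X\times Y\times X\times Y$, put
$$K=p_{124*}\big(p_{13}^*\mathscr P\otimes p_{23}^*\mathscr E\otimes p_{34}^*\mathscr E'\big).$$
The twists along $X$ cancel, so this is a twisted complex on $(\hat X\times Y)\times Y$. Base change gives $K_{(L,y)}\simeq T_L(k(y))$. By Lemma \ref{l points}, the pairs $(L,y)$ for which this is not a skyscraper form a closed set. Its image in $\hat X$ is closed because $Y$ is proper, and this image is the complement of $U$.

For any $L\in\hat X$, the nonempty open sets $U$ and $L\otimes U^{-1}$ meet, so $L$ is a product of two elements of $U$. Thus $U=\hat X$. It follows that the Fourier--Mukai functor $Q\mapsto\Phi^{-1}(E\otimes S(Q))$ takes each $k(L)$ to a skyscraper, namely $T_L(k(y_0))$. By Lemma \ref{l points}, its kernel is a twisted line bundle $N$ on the graph of a morphism $f:\hat X\to Y$. The functor is therefore $Q\mapsto f_*(N\otimes Q)$.
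\end{proof}

\subsection{The Stabilizer}

\begin{proof}[Proof of Theorem \ref{t converse}]
Let $H=\{L\in\hat X:E\otimes L\simeq E\}$. By Lemma \ref{l orbit}, $f(\cO_X)=y_0$, and the nonempty fibers of $f$ are, as sets, the cosets of $H$.

We first show that $H$ is finite and that $Y\simeq\hat X/H$. Since $\Supp E=X$, some $\mathcal H^i(E)$ has positive rank. Tensor it with the dual of a nonzero $\alpha$-twisted vector bundle, such as one supplied by Proposition \ref{p self}. The result is an ordinary coherent sheaf of some rank $r>0$ which is fixed by tensoring with any $L\in H$. Taking determinants gives $L^r\simeq\cO_X$, so $H$ is finite. Thus $f$ induces an injective morphism $\hat X/H\to Y$. Equivalences commute with Serre functors, so $E[\dim Y]\simeq E[\dim X]$ and $\dim Y=\dim X$. The morphism $\hat X/H\to Y$ is therefore bijective. Since $Y$ is smooth over $\C$, it is an isomorphism.

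Next we compute $E^\vee\otimes E$. The map $f$ is finite \'etale, so $f^*$ is right adjoint to $f_*$, and $N^{-1}\otimes f^*k(y_0)\simeq\bigoplus_{L\in H}k(L)$. By Lemma \ref{l orbit} and Theorem \ref{t cited}(1), we have isomorphisms, natural in $Q\in\Db(\hat X)$,
\begin{align*}
\Hom(S(Q),E^\vee\otimes E)&\simeq\Hom(E\otimes S(Q),E)\\
&\simeq\Hom(f_*(N\otimes Q),k(y_0))\\
&\simeq\Hom\Big(Q,\bigoplus_{L\in H}k(L)\Big)\simeq\Hom\Big(S(Q),\bigoplus_{L\in H}L\Big).
\end{align*}
Since $S$ is an equivalence, Yoneda's lemma gives
\begin{equation}\label{e E}
E^\vee\otimes E\simeq\bigoplus_{L\in H}L.
\end{equation}

Finally, we show that $H$ is a square. Let $W$ be the derived fiber of $E$ at $0\in X$. By \eqref{e E}, $W^\vee\otimes W$ is concentrated in degree zero, so $W$ is a vector space placed in a single degree. For each $L\in H$, choose an isomorphism $u_L:E\otimes L\to E$ and a trivialization of the fiber of $L$ at $0$. The fiber of $u_L$ is then an invertible operator $\sigma(L)\in\End(W)$. By \eqref{e E}, the space
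$$\Hom(E\otimes L,E)\simeq\Hom(L,E^\vee\otimes E)$$
is one-dimensional and is spanned by the inclusion of the summand $L$. This has two consequences. First, $u_L$ is a nonzero multiple of that inclusion, so the $\sigma(L)$ form a basis of $\End(W)$. Second, $u_L\circ(u_{L'}\otimes L)$ is a nonzero multiple of $u_{L\otimes L'}$, so $\sigma$ is a projective representation of $H$. As $H$ is finite and abelian, the commutators
$$e(L,L')=\sigma(L)\sigma(L')\sigma(L)^{-1}\sigma(L')^{-1}$$
are scalars and define an alternating pairing $H\times H\to\mu$. Suppose that $e(L,-)=1$. Then $\sigma(L)$ commutes with a basis of $\End(W)$, so it is a scalar. The operator $\sigma(\cO_X)$ is also a scalar, and linear independence forces $L\simeq\cO_X$. Hence $e$ is nondegenerate, and $H$ is a square by Lemma \ref{l groups}.
\end{proof}

\end{document}
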